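\documentclass[prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Stable Non-Commuting Attractors of Matrix Lorenz Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Lorenz equations with Hermitian matrix variables have indicated that the motion settles in a Cartan subalgebra. We prove that this is not a general property of the model. For an open set of parameters, the same for all $N\ge2$, the $\mathfrak{u}(N)$ system has an asymptotically stable invariant set on which the matrices never commute. Moreover, for every $k\le N/2$ there is an open set of initial data on which $2k$ eigenvalues of the commutator $[X,Z]$ stay away from zero for all time. The proof uses a matrix normal form, computed in closed form, that describes how oscillations feed the commutator and are damped by it in return.
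\end{abstract}

\maketitle

For suitable anisotropy and torque, the equations of a damped, driven magnetic moment take the form of the Lorenz equations~\cite{TTN2}. When the moment is small, its components should be treated as non-commuting quantities. Damping tends to erase this property, so it is natural to ask whether the drive can sustain it.

The question has a precise form in the matrix version of the Lorenz system~\cite{Lorenz}, introduced by Axenides and Floratos~\cite{AF}:
\begin{equation}
\dot X=\sigma(Y-X),\qquad \dot Y=rX-Y-X\circ Z,\qquad \dot Z=X\circ Y-bZ .
\label{MLS}
\end{equation}
Here $X,Y,Z$ are Hermitian $N\times N$ matrices and $X\circ Y=\frac12(XY+YX)$. The equations are invariant under simultaneous unitary conjugation. Commuting data lie in a Cartan subalgebra and evolve as $N$ independent classical systems.

Ref.~\cite{AF} established an attracting ellipsoid for eqs.~(\ref{MLS}). Floratos~\cite{Floratos} reported that the commutators decay rapidly at the standard parameters, while they survive for long times if dissipation is weak. Tranchida, Thibaudeau and Nicolis~\cite{TTN,TTN2} traced the non-linearity to the invariant symmetric tensor of the algebra. From simulations for $\mathfrak{u}(2)$ they concluded that the motion is confined to a Cartan subalgebra. These findings on the commutators are numerical and, to our knowledge, no attractor outside the Cartan subalgebras has been shown to exist. A special non-commuting solution would not settle the matter, since it could be unstable.

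We construct such attractors for every $N\ge 2$. Because the trace of a commutator vanishes identically, we measure non-commutativity by the eigenvalues of $i[X,Z]$. Let $C_-$ be the classical equilibrium $X=Y=-\sqrt{b(r-1)}$, $Z=r-1$. Our result is the following.

\emph{There is an $\epsilon>0$ such that, whenever}
\begin{equation}
0<b<\epsilon,\qquad \Big|\,br-\frac{16}{3}\Big|<\epsilon,\qquad
\Big|\frac{\sigma-1}{b}-\frac{4039}{3268}\Big|<\epsilon ,
\label{region}
\end{equation}
\emph{the two statements below hold.}

(i) \emph{Eqs.~(\ref{MLS}) have a real symmetric $2\times2$ solution $p(t)$ that is periodic up to a rotation: $p(t+T)=g\,p(t)g^{-1}$, with $g\in SO(2)$. At all times, the two eigenvalues of $i[X,Z]$ have modulus strictly between $48\sqrt b$ and $49\sqrt b$.}

(ii) \emph{Let $N\ge2$ and $1\le k\le N/2$. Let $\mathcal A_k$ be the compact invariant set of all unitary conjugates of the direct sums}
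\[
p(t_1)\oplus\dots\oplus p(t_k)\oplus C_-\oplus\dots\oplus C_- ,
\]
\emph{with $N-2k$ copies of $C_-$. There is a non-empty open set of Hermitian initial data whose solutions approach $\mathcal A_k$ exponentially. Along these solutions, for all $t\ge0$, $i[X,Z]$ has $k$ eigenvalues above $48\sqrt b$ and $k$ below $-48\sqrt b$. The set $\mathcal A_1$ is asymptotically stable in the full $3N^2$-dimensional phase space.}

The particular numbers in (\ref{region}) are chosen to simplify the arithmetic. The proof goes through the algebras in order of size: $\mathfrak{u}(1)$, $\mathfrak{u}(2)$, $\mathfrak{u}(3)$ and then $\mathfrak{u}(N)$.

We begin by eliminating $Y$, as in ref.~\cite{Floratos}. Set
\[
\gamma=\sigma+1,\qquad \omega^2=\frac{b(r-1)}{\gamma^2},\qquad \beta=\frac b\gamma,\qquad \alpha=\frac{\sigma-1-b}{\gamma},
\]
and define $U,W,Q$ by
\[
X=\sqrt{b(r-1)}\,U,\qquad Z=r-1+\frac{\gamma^2}{\sigma}W,\qquad W=Q+\frac{\omega^2}{2}(U^2-1).
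\]
With a prime, or $D$, for the derivative with respect to $\gamma t$, eqs.~(\ref{MLS}) become
\begin{equation}
U''+U'+U\circ W=0,\qquad Q'=-\beta Q+\frac{\omega^2}{2}(1+\alpha)(U^2-1).
\label{UQ}
\end{equation}
Conditions (\ref{region}) say that $\beta$ is small, $\omega^2$ is close to $4/3$ and $\alpha/\beta$ is close to $771/3268$. Throughout, $j\equiv i\omega$.

In the abelian case, the equilibria $U=\pm1$, $Q=0$ have the characteristic polynomial $(\lambda^2+\lambda+\omega^2)(\lambda+\beta)+\omega^2(1+\alpha)$. At $\alpha=\beta=0$ its roots are $-1$ and $\pm j$. The root near $j$ is $j+\mu+O(\beta^2)$, with
\begin{equation}
\mu=\frac{\alpha j-\beta}{2(1+j)},\qquad \re\,\mu=\frac{\alpha\omega^2-\beta}{2(1+\omega^2)} .
\label{mu}
\end{equation}
Thus $\re\,\mu<0$ in the region (\ref{region}), and $C_-$ is linearly stable.

For real symmetric matrices with $N=2$ or $3$, we expand about $U=S$, $Q=0$, where $S=\mathrm{diag}(1,-1)$ or $\mathrm{diag}(1,-1,-1)$. Call a matrix \emph{even} if it commutes with $S$ and \emph{odd} if it anticommutes with $S$. We remove the rotations by passing to a slice, a standard device of equivariant dynamics~\cite{Krupa}. Let $O$ be the orthogonal frame that follows the positive and negative spectral subspaces of $U$, with $\Theta=O^TO'$ odd. Then
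\[
O^TUO=S(1+\xi),\qquad O^TU'O=S\xi'+\psi,\qquad O^TQO=q+\zeta,
\]
where $\xi,q$ are even and $\psi,\zeta$ are odd. The relation
\[
\psi=[\Theta,S(1+\xi)]=-2S(\Theta+\xi\circ\Theta)
\]
determines $\Theta$ when $\xi$ is small. With $w=q+\omega^2(\xi+\xi^2/2)$, the even and odd parts of eqs.~(\ref{UQ}) are
\begin{align}
\xi''+\xi'+w+\xi\circ w&=-S[\Theta,\psi],\label{e1}\\
\psi'+\psi+\tfrac12S[\xi,\zeta]&=-[\Theta,S\xi'],\label{e2}\\
q'+[\Theta,\zeta]&=-\beta q+\omega^2(1+\alpha)(\xi+\xi^2/2),\label{e3}\\
\zeta'+[\Theta,q]&=-\beta\zeta .\label{e4}
\end{align}
This is an exact autonomous system, equivariant under the orthogonal matrices that commute with $S$. At $\alpha=\beta=0$, each even entry contributes the eigenvalues $-1,\pm j$, each entry of $\psi$ contributes $-1$, and each entry of $\zeta$ contributes $0$.

We can therefore apply the centre manifold and normal form theorems, with parameters and symmetry~\cite{Vdb,CL}. They provide a locally invariant, attracting manifold, tangent to the centre subspace, that contains every solution that stays near the origin for all time. It respects the symmetry and has any prescribed finite smoothness, also in $(\alpha,\beta,\omega)$. On it, an equivariant change of coordinates removes the non-resonant terms up to third order.

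The coordinates are $\zeta$ and a complex symmetric even matrix $a$, with $a'=ja$ at first order. We count $\alpha,\beta$ as second order and write $O_n$ for terms of order at least $n$. A superscript $(n)$ denotes the $n$th harmonic in the phase of $a$, and we normalize $a$ by $\xi^{(1)}=a$ through third order. The symmetry $\zeta\to-\zeta$ excludes quadratic resonant terms.

On the centre manifold $\psi$ and $\Theta$ are $O_2$, so eq.~(\ref{e2}) reads $(1+D)\Theta=\frac14[\xi,\zeta]+O_3$. Differentiating eq.~(\ref{e1}) and using eq.~(\ref{e3}) gives
\begin{equation}
(1+D)\big(\xi''+\omega^2\xi+\tfrac12\omega^2\xi^2\big)=-D(\xi\circ w)+[\Theta,\zeta]-\alpha\omega^2\xi+\beta q+O_4 .
\label{third}
\end{equation}
At first order, $w^{(1)}=-j(1+j)a$ and $q^{(1)}=-ja$. At second order, eq.~(\ref{third}) determines $\xi$ and eq.~(\ref{e1}) then determines $w$:
\begin{gather*}
\xi^{(0)}=-a\circ\bar a,\qquad \xi^{(2)}=\frac{5+6j}{6(1+2j)}\,a^2,\qquad \Theta^{(1)}=\frac{[a,\zeta]}{4(1+j)},\\
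w^{(0)}=2j^2\,a\circ\bar a,\qquad w^{(2)}=-\frac{j(2+3j)}{3}\,a^2 .
\end{gather*}
At third order, the first harmonic of eq.~(\ref{third}) is
\begin{align*}
2j(1+j)(a'-ja)={}&j^2(1+j)\big(\xi^{(0)}\circ a+\xi^{(2)}\circ\bar a\big)+[\Theta^{(1)},\zeta]+(\alpha j^2-\beta j)a\\
&-j\big(\xi^{(0)}\circ w^{(1)}+w^{(0)}\circ a+\xi^{(2)}\circ\overline{w^{(1)}}+w^{(2)}\circ\bar a\big).
\end{align*}
Together with the zeroth harmonic of eq.~(\ref{e4}), this yields the normal form
\begin{equation}
\begin{aligned}
a'&=(j+\mu)a+e\,(a\circ\bar a)\circ a+(\ell-e)\,a^2\circ\bar a+\tfrac14c\,[[a,\zeta],\zeta]+O_4,\\
\zeta'&=-\beta\zeta-2\,\re\big(\theta\,[[a,\zeta],\bar a]\big)+O_4,
\end{aligned}
\label{NF}
\end{equation}
where the real part is taken entrywise. The coefficients, followed by their values at $j^2=-4/3$, are
\begin{align*}
e&=-\frac{j(1+2j)}{1+j}=\frac{4-11j}{7},&
\ell&=-\frac{2j(1+3j+3j^2)}{3(1+j)(1+2j)}=\frac{32-102j}{133},\\
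c&=\frac{1}{2j(1+j)^2}=-\frac{9(8-j)}{392},&
\theta&=\frac{j}{4(1+j)}=\frac{4+3j}{28}.
\end{align*}
Their signs show the mechanism. Since $\re\,\ell>0$, each eigenvalue of $U$ alone undergoes a subcritical Hopf bifurcation. Since $\re\,\theta>0$, oscillations that are out of step amplify $\zeta$, which measures the commutator. Since $\re\,c<0$, the commutator damps these oscillations. We now show that the balance can be stable.

For $\mathfrak{u}(2)$, write $a=\mathrm{diag}(a_1,a_2)$ and $L=\zeta_{12}^2$. Without the remainders, eqs.~(\ref{NF}) are
\begin{equation}
\begin{aligned}
a_{1,2}'&=(j+\mu+\ell|a_{1,2}|^2)a_{1,2}\pm\tfrac12cL(a_1-a_2),\\
L'&=2L\big(-\beta+2\,\re\,\theta\;|a_1-a_2|^2\big).
\end{aligned}
\label{NF2}
\end{equation}
Put $a_{1,2}=a_-(\varrho\pm1)$ and $R=|a_-|^2$. The phase of $a_-$ drops out, and at $\omega^2=4/3$ we are left with
\begin{equation}
\begin{aligned}
\varrho'&=-cL\varrho+\ell R(\varrho+\bar\varrho)(1-\varrho^2),\\
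R'&=2R\;\re\big[\mu+cL+\ell R(1+2|\varrho|^2+\varrho^2)\big],\\
L'&=2L\big(-\beta+\tfrac87R\big).
\end{aligned}
\label{red}
\end{equation}
Take $\alpha/\beta=771/3268$ and set $\delta=\beta/1634$, so that $\re\,\mu=-240\,\delta$. Then eqs.~(\ref{red}) have the equilibrium
\begin{equation}
\varrho=\nu\Big(1+\frac{2j}{3}\Big),\quad \nu=\sqrt{\frac{54}{43}},\qquad R=\frac{5719}{4}\,\delta,\qquad L=22344\,\delta .
\label{eq}
\end{equation}
Indeed, $\frac87R=\beta$, $|\varrho|^2=2$, $2\nu(\varrho^{-1}-\varrho)=-\nu^2(1+2j)$, and
\begin{gather*}
\ell R=\tfrac{43}{2}(16-51j)\,\delta,\qquad \ell R\varrho^2=(2624+15j)\,\delta,\\
cL=-513(8-j)\,\delta=-\nu^2(1+2j)\,\ell R .
\end{gather*}
The second equation then reduces to $-240-4104+5\cdot344+2624=0$.

To test stability, multiply $\varrho$, $R$ and $L$ by $1+v$, $1+v_3$ and $1+v_4$ respectively, where $v=v_1+jv_2$ and all $v_n$ are real. The linearized equations are
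\begin{align*}
v'&=-(cL+4\nu\varrho\,\ell R)\,v+cL\big(\nu^{-1}\re(\varrho v)+v_3-v_4\big),\\
v_3'&=2\,\re\big[cL\,v_4+\ell R(5+\varrho^2)\,v_3+\ell R(8v_1+2\varrho^2v)\big],\\
v_4'&=2\beta\, v_3 .
\end{align*}
Since $4\nu\varrho\,\ell R=(6624-4356j)\,\delta$, their matrix is $\delta J$, with
\[
J=\begin{pmatrix}
-6624&-1476&-4104&4104\\
4356&-2976&513&-513\\
16000&-80&8688&-8208\\
0&0&3268&0
\end{pmatrix}.
\]
Eliminating $v_1$ and $v_2$, we find
\begin{align*}
\det(\lambda-J/4)={}&(\lambda^2+2400\lambda+1633905)(\lambda^2-2172\lambda+1676484)\\
&+(4106565\lambda+3224574360)(\lambda-817)\\
={}&\lambda^4+228\lambda^3+2204154\lambda^2+344230695\lambda+104738337900 .
\end{align*}
Call these coefficients $1,c_1,\dots,c_4$. They are positive, and
\[
c_3(c_1c_2-c_3)>5\times10^{16}>6\times10^{15}>c_1^2c_4 .
\]
By the Routh--Hurwitz criterion, all eigenvalues $\lambda_n$ of $J$ have negative real part. The equilibrium therefore persists, and remains stable, when $\omega$ and $\alpha/\beta$ are varied slightly.

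We next restore the remainders. After scaling $a$ and $\zeta$ by $\sqrt\delta$, they are $O(\delta^{3/2})$ in the $C^1$ norm. The phase of $a_-$ advances at the rate $\omega+O(\delta)$. The return map to $\arg a_-=0$ is thus
\[
\mathrm{id}+\frac{2\pi\delta}{\omega}F+O(\delta^{3/2}),
\]
where $\delta F$ is the reduced vector field in the variables $\varrho$, $R/\delta$, $L/\delta$. By the implicit function theorem, it has a fixed point within $O(\sqrt\delta)$ of the equilibrium. Its multipliers are $1+2\pi\delta\lambda_n/\omega+o(\delta)$, and those transverse to the centre manifold are close to $\exp(-2\pi/\omega)$. The estimates are uniform for $\omega$ and $\alpha/\beta$ near the chosen values. For small $\epsilon$, eqs.~(\ref{e1})--(\ref{e4}) therefore have a periodic orbit whose non-trivial multipliers all lie inside the unit circle.

Undoing the rotation $O$ gives the solution $p(t)$. On it, the eigenvalues of $i[X,Z]$ are
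\[
\pm\sqrt{b(r-1)}\;\frac{\gamma^2}{\sigma}\,(2+\xi_{11}+\xi_{22})\,\zeta_{12}.
\]
As $\epsilon\to0$ we have $\zeta_{12}^2/b\to294/43$, so their modulus divided by $\sqrt b$ tends uniformly to $224\sqrt{2/43}=48.3\ldots$ This proves (i).

We must still control the perturbations that are not real. Let $\phi_t$ be the flow, let $g$ act by conjugation, and let $\mathcal M=g^{-1}\,d\phi_T(p(0))$ be the monodromy. Denote the Pauli matrices by $\Sigma_1,\Sigma_2,\Sigma_3$. The imaginary perturbations are multiples of $\Sigma_2$, on which $g$ acts trivially, and $B\circ\Sigma_2=\frac12(\Tr B)\Sigma_2$ for real symmetric $B$. They therefore obey a closed $3\times3$ linear system of trace $-(\sigma+1+b)$.

Two solutions of this system are $i[\Sigma_1,p]$ and $i[\Sigma_3,p]$. They are independent, because only scalar matrices commute with a non-commuting $2\times2$ triple, and $\mathcal M$ acts on their span by a rotation. By Liouville's formula, the third multiplier is $\exp[-(\sigma+1+b)T]$. Altogether, for $N=2$, the map $\mathcal M$ has spectral radius less than one modulo the four directions $\dot p$ and $i[\Sigma_n,p]$.

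For $\mathfrak{u}(3)$, consider $p\oplus C_-$. The new feature is the off-diagonal column that couples the two summands. In the slice, this solution is a small periodic orbit, so it lies on the centre manifold. There $a_{33}=O(\delta)$, and $f=a_{23}$ and $h=\zeta_{13}$ vanish by the reflection symmetry of the third axis. Linearizing eqs.~(\ref{NF}) in $f$ and $h$ gives, up to $O(\delta^{3/2})$ in the coefficients,
\begin{align*}
f'={}&(j+\mu)f+\Big(\frac\ell2+\frac e4\Big)|a_2|^2f+\Big(\frac\ell2-\frac e4\Big)a_2^2\bar f+\frac c4\big[Lf+(a_2-2a_1)\zeta_{12}h\big],\\
h'={}&-\beta h-2\,\re\Big(\theta\big[(a_1-a_2)\zeta_{12}\bar f+\bar a_1\zeta_{12}f-|a_1|^2h\big]\Big).
\end{align*}
The rotation of the second and third axes provides the solution $(f,h)=(a_2,\zeta_{12})$. We factor it out by setting $y=f/a_2-h/\zeta_{12}=y_1+jy_2$. Using eqs.~(\ref{NF2}), we obtain
\[
y'=\kappa_1y+\re(\kappa_2y)+\kappa_3y_2,
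\]
where, at the equilibrium (\ref{eq}),
\begin{align*}
\kappa_1&=\frac{cL}{4}\,\frac{\varrho+3}{\varrho-1}=-\frac{513}{4}(8-j)\,\frac{2\nu-1-8\nu j/3}{3-2\nu}\,\delta,\\
\kappa_2&=2R(\varrho-1)\big[2\bar\theta+\theta(\bar\varrho+1)\big]=\frac{817}{8}\Big[8\nu-4+\Big(9+\frac{14\nu}{3}\Big)j\Big]\delta,\\
\kappa_3&=-2j\Big(\frac\ell2-\frac e4\Big)R\,|\varrho-1|^2=(3-2\nu)\Big(\frac{215}{6}+\frac{129}{2}j\Big)\delta .
\end{align*}
With $\nu=1.120631\ldots$, these are $\delta$ times $-1005+4251j$, $507+1453j$ and $27+49j$, rounded to integers. To the same accuracy, the matrix acting on $(y_1,y_2)$ is
\[
\delta\begin{pmatrix}-498&-7578\\ 4251&-956\end{pmatrix}.
\]
The signs of its entries show that it has negative trace and positive determinant.

Let $\delta\lambda_\pm$ be its eigenvalues. The three multipliers of $(f,h)$ are $1+o(\delta)$ and $1+2\pi\delta\lambda_\pm/\omega+o(\delta)$. The first is exactly $1$, by the rotation symmetry, and the other two lie inside the unit circle. The two remaining multipliers of this sector of the slice are close to $\exp(-2\pi/\omega)$. Hence, on the six-dimensional space of real off-diagonal columns, the monodromy has spectral radius less than one modulo the two infinitesimal rotations that move the third axis. This too persists for nearby $\omega$ and $\alpha/\beta$. We now fix $\epsilon$, which so far has involved only $N\le3$.

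No further calculation is needed for $\mathfrak{u}(N)$. Let $m=N-2k$. For a Hermitian $k\times k$ matrix $\Phi$ with spectral decomposition $\sum_n\varphi_n\Pi_n$, define
\[
P(\Phi)=\Big(\sum_n p(\varphi_n)\otimes\Pi_n\Big)\oplus C_-1_m\;\in\mathcal A_k .
\]
Since $p$ is analytic, so is $P$ near $\Phi=0$. Moreover $\phi_T(P(\Phi))$ is the conjugate of $P(\Phi)$ by $(g\otimes1_k)\oplus1_m$.

Let $\mathcal O$ be the unitary orbit of $P(0)$, and let $\Lambda$ be the union of the unitary orbits of $P(\Phi)$ for small $\Phi$. By Schur's lemma, the stabilizer of $P(0)$ is $U(k)\times U(m)$, and it acts on $\Phi$ by conjugation. Also, $\dot p(0)$ is not of the form $i[H,p(0)]$. Otherwise $\Tr X$ would be constant along $p$, whereas $\Tr\,U=4\,\re\,a_-+O(\delta)$ oscillates. It follows that $\Lambda$ is a submanifold near $\mathcal O$. Its tangent space at $P(0)$ is spanned by the vectors $i[H,P(0)]$ and $\dot p(0)\otimes\Phi$.

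The linearization along the solution through $P(0)$ splits into three parts. The $2k\times2k$ block consists of $k^2$ copies of the $\mathfrak{u}(2)$ problem, because
\[
(X\otimes1)\circ(B\otimes B')=(X\circ B)\otimes B' .
\]
The $2k\times m$ block consists of $2km$ copies of the real column problem, one for the real and one for the imaginary part of each column. The $m\times m$ block consists of $m^2$ copies of the stable linearization at $C_-$. The directions that we factored out in these problems span precisely the tangent space of $\Lambda$. The monodromy therefore has spectral radius less than one on the normal space of $\Lambda$.

Non-linear stability follows by the usual argument for normally attracting manifolds, which we spell out. Choose $n$ such that the derivative of $\Psi=\phi_{nT}$ contracts the normal space at $P(0)$ by a factor smaller than $1/4$. By unitary invariance, the same holds at every point of $\mathcal O$. For $u$ in a neighbourhood of $\mathcal O$ we then have
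\begin{equation}
\dist(\Psi u,\Lambda)\le\tfrac12\,\dist(u,\Lambda).
\label{c1}
\end{equation}
Now $\Psi$ maps each point of $\Lambda$ into its own unitary orbit, and so preserves its distance to $\mathcal O$. Comparing $u$ with its nearest point on $\Lambda$ gives, for some constant $K$,
\begin{equation}
\dist(\Psi u,\mathcal O)\le\dist(u,\mathcal O)+K\,\dist(u,\Lambda).
\label{c2}
\end{equation}
By induction, if $u$ is close enough to $\mathcal O$, all its iterates stay within $(1+2K)\,\dist(u,\mathcal O)$ of $\mathcal O$. They approach $\Lambda\subset\mathcal A_k$ geometrically, by eq.~(\ref{c1}).

Since $\mathcal A_k$ is compact and invariant, the solution also stays close to it at intermediate times and approaches it exponentially. The eigenvalue bounds follow from (i) by continuity. For $k=1$, every point of $\mathcal A_1$ reaches $\mathcal O$ within time $T$, so $\mathcal A_1$ is asymptotically stable. This completes the proof of (ii).

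The fate of the commutators thus depends on the initial data. In the region (\ref{region}) the commuting equilibrium $C_-1_N$ is also stable, so classical and non-commuting final states coexist, each reached from an open set. For even $N$, the latter include states whose commutator has full rank. Although $b$ is small, the total contraction rate $\sigma+1+b\simeq2$ is comparable to the oscillation frequency $4/\sqrt3$, so the system is far from its conservative limit.

The result also applies to statistical closures. For $N=2$, write $(X,Y,Z)=u_0+\sum_n u_n\Sigma_n$, with $u_0,u_n\in\mathbb R^3$. The ``mean'' $u_0$ and the ``covariance'' $\sum_n u_nu_n^T$ obey exactly the second-order cumulant closure of the Lorenz system~\cite{AM}. The matrices commute if and only if the covariance has rank at most one. This closure therefore has a periodic solution of rank two that attracts all nearby states with non-negative covariance. Growth of the rank has been observed numerically in closures of fluid models~\cite{NKMT}.

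Several questions remain open. We have not made $\epsilon$ explicit, and the result neither confirms nor contradicts the decay of the commutators observed at $\sigma=10$, $b=8/3$. The attractors found here are regular. A natural next step is to follow the solution $p$ as it loses stability in the four-dimensional system (\ref{red}), and to ask whether it leads to a strange attractor outside the Cartan subalgebras.

\end{document}
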